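\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\Re e\:}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[A pointwise Wiener-Ikehara theorem]{A sharp pointwise form of Koga's version of the Wiener-Ikehara theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Wiener-Ikehara theorem in which the Laplace transform is examined on one horizontal line at a time, without uniform, $L^1$, or distributional control near the boundary. It contains the theorems of Koga and of Chen and Vindas, and it has a form whose hypotheses are also necessary. Counterexamples show that its growth conditions, its integrability condition, and the size of its exceptional set are optimal. We apply it to Beurling primes.
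\end{abstract}

\maketitle

\section{Introduction}
The Wiener-Ikehara theorem recovers the asymptotics of a function from the way its Laplace transform approaches the boundary of its half-plane of convergence. The classical theory is presented in \cite[Chapter III]{Korbook}. Later work includes distributional and exact versions \cite{DV16,Kor05,Zhang}, a version with a closed null set of boundary singularities at which certain partial integrals stay bounded \cite{DV19}, and, most recently, criteria for two-sided bounds \cite{TV} and general remainder estimates \cite{Deb}.

Let $S$ be non-decreasing and let $\mathcal{L}\{S;s\}=\int_0^\infty e^{-sx}S(x)\dd x$ converge for $\re s>1$. We write $s=\sigma+it$ and, for a real constant $a$,
\begin{equation}\label{eqG}
G(s)=\mathcal{L}\{S;s\}-\frac{a}{s-1}.
\end{equation}
The classical theorem gives
\begin{equation}\label{eqWI}
S(x)\sim ae^x\qquad\mbox{as }x\to\infty,
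\end{equation}
by which we always mean $e^{-x}S(x)\to a$, provided that $G$ has $L^1_{loc}$-boundary behavior on $1+i\R$. Here a function has \emph{$L^1_{loc}$-boundary behavior} on $1+iI$, with $I\subset\R$ open, if its restrictions to the lines $\re s=\sigma$ converge in $L^1_{loc}(I)$ as $\sigma\to1^+$.

Koga \cite{Koga} discovered that it is enough to look at the real part of the transform, and that near $s=1$ a lower bound suffices. Chen and Vindas \cite{CV} removed an a priori growth condition on $S$ from his theorem. In both papers $S$ need only be \emph{log-linearly slowly decreasing}: it is real-valued, and for every $\eps>0$ there exist $r,x_0>0$ with
\[
S(x')-S(x)\geq-\eps e^x\qquad\mbox{whenever }x_0\leq x\leq x'\leq x+r.
\]

\begin{theorem}[{\cite[Theorem 1.2]{CV}}]\label{thCV}
Let $S\in L^1_{loc}[0,\infty)$ be log-linearly slowly decreasing, with $\mathcal{L}\{S;s\}$ convergent for $\re s>1$, and let $U=\re\mathcal{L}\{S;\cdot\}$ have $L^1_{loc}$-boundary behavior on $1+i(\R\setminus\{0\})$. Either of the following conditions, for some $\lambda>0$, implies \eqref{eqWI} for some $a\in\R$:
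\begin{itemize}
\item[(B.1)] $U(\sigma+it)\geq g(t)$ for $1<\sigma\leq2$ and a.e. $|t|<\lambda$, where $g\in L^1(-\lambda,\lambda)$;
\item[(B.2)] $\sup_{1<\sigma<2}\int_{-\lambda}^{\lambda}|U(\sigma+it)|\dd t<\infty$.
\end{itemize}
\end{theorem}

All three boundary hypotheses of Theorem \ref{thCV} control $U$ on whole vertical segments as these approach the boundary. The purpose of this article is to show that no such control is needed. A finite lower limit on each horizontal line can replace the $L^1_{loc}$-convergence, and the integrable lower bound has to be imposed only on these lower limits.

\begin{theorem}[Laplace transforms]\label{thmain}
Let $S\in L^1_{loc}[0,\infty)$ be log-linearly slowly decreasing, with $F(s)=\mathcal{L}\{S;s\}$ convergent for $\re s>1$. Set $U=\re F$ and
\[
\ell(t)=\liminf_{\sigma\to1^+}U(\sigma+it)\in[-\infty,\infty].
\]
Assume that there are $g\in L^1_{loc}(\R)$, a countable set $Z\subset\R$, and $\lambda>0$ such that:
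\begin{itemize}
\item[(P.1)] $\ell(t)\geq g(t)$ for a.e. $t\in\R$;
\item[(P.2)] each $t\neq0$ has at least one of the properties
\begin{itemize}
\item[(i)] $\ell(t)$ is finite,
\item[(ii)] $U$ has $L^1_{loc}$-boundary behavior near $1+it$,
\item[(iii)] $t\in Z$ and $\liminf_{\sigma\to1^+}(\sigma-1)U(\sigma+it)=0$;
\end{itemize}
\item[(P.3)] as $\sigma\to1^+$, we have $F(\sigma)=o((\sigma-1)^{-3})$, and $F(\sigma+it)=o((\sigma-1)^{-2})$ for each fixed $t$ with $0<|t|<\lambda$.
\end{itemize}
Then \eqref{eqWI} holds with the finite constant $a=\lim_{\sigma\to1^+}(\sigma-1)U(\sigma)$.

Condition \textup{(P.3)} is automatically fulfilled if $U(\sigma)=o((\sigma-1)^{-2})$.
\end{theorem}

The hypotheses of Theorem \ref{thCV} imply (P.1)--(P.3); the short verification is in Remark \ref{rmCV}. Taking only alternative (i), we find that pointwise convergence is enough in the classical theorem. We are not aware of an earlier statement of this fact, even for non-decreasing $S$ and with $G$ in place of its real part.

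\begin{corollary}[Pointwise Wiener-Ikehara theorem]\label{corWI}
Let $S\in L^1_{loc}[0,\infty)$ be log-linearly slowly decreasing, with $\mathcal{L}\{S;s\}$ convergent for $\re s>1$, and let $G$ be given by \eqref{eqG}. If $f(t)=\lim_{\sigma\to1^+}\re G(\sigma+it)$ exists and is finite for every $t\in\R$, and the negative part of $f$ is locally integrable, then $S(x)\sim ae^x$.
\end{corollary}

Indeed, $\ell=f$ off the origin, and the case $t=0$ gives $U(\sigma)=a/(\sigma-1)+O(1)$.

The conditions of Theorem \ref{thmain} become necessary once we may subtract a pseudofunction. Recall that $u\in\mathcal{D}'(I)$ is a \emph{local pseudofunction}, written $u\in PF_{loc}(I)$, if the Fourier transform of $\varphi u$ vanishes at infinity for every $\varphi\in\mathcal{D}(I)$. \emph{Local pseudofunction boundary behavior} on $1+iI$ means convergence in $\mathcal{D}'(I)$ to such a distribution.

\begin{theorem}[Exact form]\label{thexact}
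Let $S\in L^1_{loc}[0,\infty)$ be real-valued. Then \eqref{eqWI} holds for some $a\in\R$ if and only if $S$ is log-linearly slowly decreasing, $F(s)=\mathcal{L}\{S;s\}$ converges for $\re s>1$ and satisfies \textup{(P.3)}, and the following is true. There is a real harmonic function $H$ on $\re s>1$, with local pseudofunction boundary behavior on $1+i\R$, such that \textup{(P.1)} and \textup{(P.2)} hold when $U$ is replaced by $U-H$ (also in the definition of $\ell$) and \textup{(ii)} is relaxed to
\begin{itemize}
\item[(ii$^*$)] near $1+it$, the function $U-H$ has local pseudofunction boundary behavior and its boundary distribution is $\geq g$.
\end{itemize}
\end{theorem}

Koga formulated his hypotheses along a single sequence $\sigma_n\to1^+$. This is possible here too, if the sequence is not too sparse.

\begin{theorem}[Sequences]\label{thseq}
For each $\gamma\in[1,2)$ there is $q\in(0,1)$ with the following property. Let $\sigma_n$ decrease to $1$, with $\sigma_{n+1}-1\geq q(\sigma_n-1)>0$. Theorem \ref{thmain} remains true if \textup{(P.3)} is replaced by $U(\sigma)=O((\sigma-1)^{-\gamma})$ and the lower limits in $\ell$ and in \textup{(iii)} are taken only along $\sigma=\sigma_n$.
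\end{theorem}

The same proofs handle $\mathcal{L}\{\dd S;s\}=\int_{0^-}^\infty e^{-sx}\dd S(x)$, and so extend \cite[Theorem 1.3]{CV}.

\begin{theorem}[Laplace-Stieltjes transforms]\label{thSt}
If $S$ has locally bounded variation, Theorems \ref{thmain}, \ref{thexact}, and \ref{thseq} also hold with $F(s)=\mathcal{L}\{\dd S;s\}$.
\end{theorem}

One may hope to drop the growth condition, to allow larger exceptional sets, or to use an arbitrary sequence. Our last theorem rules this out. Parts (a) and (b) show that neither $o$ in (P.3) can be replaced by $O$. Part (c) concerns the integrability of $g$, part (d) the countability of $Z$, and part (e) the spacing condition in Theorem \ref{thseq}.

\begin{theorem}[Optimality]\label{thopt}
In each of the cases below there is a non-negative non-decreasing $S$ such that $e^{-x}S(x)$ has no finite limit, while $F(s)=\mathcal{L}\{S;s\}$ converges for $\re s>1$ and the listed properties hold as $\sigma\to1^+$, with $U=\re F$.
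\begin{itemize}
\item[(a)] $F(\sigma)=O((\sigma-1)^{-3})$; and $F(\sigma+it)=O(1)$, $U(\sigma+it)\to0$ for each $t\neq0$.
\item[(b)] $F(\sigma+it)=O((\sigma-1)^{-2})$ uniformly in $t\in\R$, and $U(\sigma+it)\to0$ for each $t\neq0$.
\item[(c)] $S(x)=O(e^x)$, and $U$ extends continuously to $1+i(\R\setminus\{0\})$ with $|U(1+it)|\leq\omega(|t|)$. Here $\omega$ is any given positive continuous function on $(0,\infty)$ with $\int_0^1\omega(t)\dd t=\infty$.
\item[(d)] $S(x)=O(e^x)$, $U\geq0$, $(\sigma-1)U(\sigma+it)\to0$ for each $t\neq0$, and $U(\sigma+it)\to0$ if $|t|\notin K\cup\{0\}$. Here $K\subset(0,\infty)$ is any given uncountable compact set.
\item[(e)] $S(x)=O(e^x)$, and there is one sequence $\sigma_n\to1^+$ such that $U(\sigma_n+it)\to0$ for each $t\neq0$.
\end{itemize}
\end{theorem}

The article is organized as follows. Section \ref{secapp} contains an application to Beurling primes. Section \ref{secmin} establishes a minimum principle that turns pointwise lower bounds into distributional ones. In Section \ref{secproof} we extend such bounds across $s=1$ by a positivity argument and prove Theorems \ref{thmain} and \ref{thexact}--\ref{thSt}. Section \ref{secopt} constructs the examples of Theorem \ref{thopt}, and Section \ref{secrem} collects some remarks.

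\section{Application: Beurling primes}\label{secapp}
Let $1<p_1\leq p_2\leq\dots\to\infty$ be a system of Beurling primes \cite{DZ} whose zeta function $\zeta(s)=\prod_k(1-p_k^{-s})^{-1}$ converges for $\re s>1$, and let $\psi(x)=\sum_{p_k^m\leq x}\log p_k$. The next criterion for the prime number theorem uses only the modulus of $\zeta$ along individual horizontal lines.

\begin{theorem}
Suppose that $\log\zeta(\sigma)\sim-\log(\sigma-1)$ as $\sigma\to1^+$, and that
\[
\limsup_{\sigma\to1^+}\frac{\partial}{\partial\sigma}\log|\zeta(\sigma+it)|
\]
is finite for every $t\neq0$ and has a majorant in $L^1_{loc}(\R)$. Then $\psi(x)\sim x$.
\end{theorem}
\begin{proof}
For $S(x)=\psi(e^x)$ we have $\mathcal{L}\{\dd S;s\}=-\zeta'(s)/\zeta(s)$, so $U=-\partial_\sigma\log|\zeta|$ and (P.1), (P.2) hold. Since $U(\sigma)$ is positive and decreasing,
\[
\frac{\sigma-1}{2}U(\sigma)\leq\log\zeta\Big(\frac{1+\sigma}{2}\Big),
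\]
whence $U(\sigma)=o((\sigma-1)^{-2})$. Theorem \ref{thSt} gives $\psi(x)\sim ax$ and $(\sigma-1)U(\sigma)\to a$. Integrating the last relation shows that $a=1$.
\end{proof}

\section{A radial minimum principle}\label{secmin}
From now on $z=y+it$ ranges over the half-plane $\Pi=\{y>0\}$, and we identify $z$ with the pair $(y,t)$.

Combining Baire's theorem with a Phragm\'en-Lindel\"of argument is a classical method in boundary uniqueness; see Wolf \cite{Wolf} and Dahlberg \cite{Dahlberg}, and \cite{BCT,BT} for later results under polynomial growth. If the bound $o(y^{-2})$ is assumed uniformly in $t$, case (M.1) of Proposition \ref{propmin} below is a local form of Dahlberg's radial maximum principle. We need this bound to be only pointwise, and we also need a version along sequences, so we give full proofs. We use the two-constants theorem, Harnack's inequality, and the fact that finitely many boundary points may be disregarded in the maximum principle for bounded subharmonic functions \cite{Ransford}.

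\begin{lemma}\label{lemrect}
Let $\Psi$ be analytic on $\Pi$, let $W=\re\Psi$, and let $R=(0,1)\times(\alpha,\beta)$ be a bounded rectangle. Suppose that $W\geq-Cy^{-N}$ on $R$ for some $C,N\geq1$, that $\Psi(y+it)=o(y^{-2})$ as $y\to0^+$ for $t=\alpha$ and $t=\beta$, and that $W|_R$ has non-negative lower limit at every point of $\partial R\setminus\{i\alpha,i\beta\}$. Then $W\geq0$ on $R$.
\end{lemma}
\begin{proof}
Let $v=\max\{-W,0\}$ on $R$ and $v=0$ elsewhere. This function is continuous and subharmonic on $\mathbb{C}\setminus\{i\alpha,i\beta\}$, and it suffices to show that it is bounded near the two corners. By symmetry and translation we only treat $i\alpha$ and take $\alpha=0$. Assume that $v$ is unbounded near $0$. Fix $0<r_0<\min\{1,\beta\}$ and put $m(r)=\max_{|z|=r}v(z)$.

We first show that
\begin{equation}\label{equp}
m(r)=O(r^{-N}),\qquad r\to0^+,
\end{equation}
using the sub-mean value inequality for small powers (cf. \cite{FS}). Let $|z_0|=r\leq r_0/2$, let $B$ be the closed disc with center $z_0$ and radius $r/2$, let $d(z)$ be the distance to $\partial B$, and set $p=1/(2N)$. We may assume $v(z_0)>0$. Let $z_1$ maximize $d^2v^p$ on $B$. On the disc with center $z_1$ and radius $d(z_1)/2$ we have $v\leq4^{1/p}v(z_1)$, and hence
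\[
\frac{\pi}{4}d(z_1)^2v(z_1)\leq\big(4^{1/p}v(z_1)\big)^{1-p}\iint_Bv^p .
\]
Therefore $r^2v(z_0)^p\leq4d(z_1)^2v(z_1)^p=O(\iint_B|y|^{-1/2})=O(r^{3/2})$, which is \eqref{equp}.

Next, $\omega_r(z)=\frac2\pi\arg\frac{z^2-r^2}{z^2+r^2}$ is positive and harmonic in the first quadrant, equals $1$ on $|z|=r$, and is $O(r^2)$ for fixed $z$. The maximum principle gives $v(z)\leq m(r_0)+m(r)\omega_r(z)$ for $z$ in the quadrant with $r<|z|<r_0$. As $v$ is unbounded near $0$, this forces
\begin{equation}\label{eqlow}
\liminf_{r\to0^+}r^2m(r)>0 .
\end{equation}

Let $K=4^{N+1}$. By \eqref{equp} and \eqref{eqlow} there are $r_k\to0$ with $m(r_k/4)\leq Km(r_k)$. Since $m(r_k)\to\infty$, the maximum principle yields $v\leq Km(r_k)$ on $r_k/4\leq|z|\leq r_0$ for large $k$. Thus $\Psi_k(z)=\Psi(r_kz)/m(r_k)$ has real part $\geq-K$ on
\[
A=\{1/4<|z|<4,\ 0<\arg z<\pi/2\},
\]
and $\Psi_k/(\Psi_k+2K)$ is analytic and bounded by $1$ on $A$. By \eqref{eqlow} and $\Psi(y)=o(y^{-2})$, this quotient tends to $0$ uniformly on the side $(1/4,4)$ of $A$. By the two-constants theorem it tends to $0$ at each point of $A$, and then so does $\Psi_k$. Consequently $v_k(z)=v(r_kz)/m(r_k)$ tends boundedly to $0$ on the annulus $1/4<|z|<4$. But $v_k$ is subharmonic and equals $1$ somewhere on the unit circle, so its integral over the annulus is at least $\pi/4$. This is a contradiction.
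\end{proof}

\begin{proposition}\label{propmin}
Let $\Psi$ be analytic on $\Pi$, let $W=\re\Psi$, and let $I\subset\R$ be open. Suppose that, for some $\gamma\geq1$, we have $\Psi(y+it)=O(y^{-\gamma})$ for $0<y\leq1$, locally uniformly in $t\in\R$. Assume one of the following:
\begin{itemize}
\item[(M.1)] for each $t\in I$, $\Psi(y+it)=o(y^{-2})$ and $\liminf_{y\to0^+}W(y+it)\geq0$;
\item[(M.2)] $\gamma<2$ and $\liminf_{j\to\infty}W(y_j+it)\geq0$ for each $t\in I$, where $y_j$ decreases to $0$ and $y_{j+1}\geq qy_j>0$, with $q=q(\gamma)<1$ as defined in the proof.
\end{itemize}
Then $\liminf_{\Pi\ni z\to it}W(z)\geq0$ for each $t\in I$.
\end{proposition}
\begin{proof}
Let $E$ be the relatively closed set of those $t\in I$ for which $W$ is unbounded from below in every neighborhood of $it$. We denote Poisson integrals by
\[
P_yf(t)=\frac1\pi\int_{-\infty}^\infty\frac{yf(\xi)}{y^2+(t-\xi)^2}\dd\xi .
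\]

\emph{The conclusion holds on $I\setminus E$.} Each point of $I\setminus E$ lies in a bounded open interval $J\subset I$ such that $v=\max\{-W,0\}$ is bounded on $(0,1]\times J$. Under (M.1), put $y_j=1/j$ for this step. The function $P_y1_{\R\setminus J}(t)$ has a positive lower bound on the three sides of $(0,1/2)\times J$ that lie in $\Pi$. Hence, on this rectangle and for large $j$, the maximum principle gives
\[
v(y_j+y+it)\leq P_y\big[v(y_j+i\,\cdot\,)1_J\big](t)+CP_y1_{\R\setminus J}(t),
\]
with $C$ independent of $j$. The first term on the right tends to $0$ as $j\to\infty$, by bounded convergence. So $v\leq CP_y1_{\R\setminus J}$, and $v$ tends to $0$ at each point of $iJ$.

It remains to prove that $E=\emptyset$. Suppose not. Let $Y=(0,1]$ under (M.1) and $Y=\{y_j\}$ under (M.2). The closed sets $\{t: W(y+it)\geq-n\mbox{ for all }y\in Y\}$, $n\in\mathbb{N}$, cover $I$. Baire's theorem on $E$ provides $n$ and an interval $J=(\alpha,\beta)$ that meets $E$, with $[\alpha,\beta]\subset I$, such that
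\begin{equation}\label{eqBaire}
W(y+it)\geq-n\qquad\mbox{for }y\in Y,\ t\in E\cap J.
\end{equation}
After increasing $n$, this also holds for $t=\alpha,\beta$, and $W\geq-n$ on $1+i[\alpha,\beta]$. We will show that $W$ is bounded from below near each point of $iJ$, contrary to $E\cap J\neq\emptyset$.

\emph{Case} (M.1). Apply Lemma \ref{lemrect} to $\Psi+n$ on $(0,1)\times J'$, for each component $J'$ of $J\setminus E$. Together with \eqref{eqBaire}, this gives $W\geq-n$ on $(0,1)\times J$.

\emph{Case} (M.2). Fix $c\in(0,1/2)$ so small that $\gamma(\pi/4+c)<\pi/2$ and $\cos(\gamma(\pi/4+c))\geq2c$, and set $q=1-c^2/64$. We may assume $y_1\leq1/2$. For an interval $J'=(\alpha',\beta')$ define
\[
B_{J'}(z)=\re\big(e^{i\pi\gamma/4}(z-i\alpha')^{-\gamma}+e^{-i\pi\gamma/4}(z-i\beta')^{-\gamma}\big)
\]
and $\Sigma_{J'}=\{0<y\leq1,\ \operatorname{dist}(t,J')\leq cy\}$. If $z-i\alpha'=re^{i\theta}$, the first term contributes $r^{-\gamma}\cos(\gamma(\theta-\pi/4))$, and $\theta\geq-c$ on $\Sigma_{J'}$. The second term is symmetric. Thus, on $\Sigma_{J'}$,
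\begin{equation}\label{eqbar}
0\leq B_{J'}\leq2y^{-\gamma},\qquad\mbox{and}\qquad B_{J'}\geq cy^{-\gamma}\quad\mbox{if }t\notin J'.
\end{equation}
Put $V=W+n+KB_J$, with $K>0$ so large that $V\geq0$ at all points of $\Sigma_J$ with $t\notin J$. Let $M$ be the maximum of $|V|$ on $[y_1,1]\times[\alpha,\beta]$. Given $\eps>0$, let $w(y)=1+\eps y^{-\gamma}$, and let $A$ be the least non-negative number such that $V\geq-Aw$ on $(0,1]\times J$. It is finite, and the same inequality holds on $\Sigma_J$.

Let $t\in E\cap J$. The disc with center $y_j+it$ and radius $cy_j/2$ lies in $\Sigma_J$. The harmonic function $V+4Aw(y_j)$ is non-negative on it, and is at least $4Aw(y_j)$ at the center by \eqref{eqBaire}. For $y_{j+1}\leq y\leq y_j$, the distance from $y+it$ to the center is at most $\rho=c/32$ times the radius. Harnack's inequality then gives
\[
V(y+it)\geq\Big(\frac{1-\rho}{1+\rho}-1\Big)4Aw(y_j)\geq-\frac c4Aw(y).
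\]
So $V\geq-M-cAw/4$ for all $0<y\leq1$ and $t\in(E\cap J)\cup\{\alpha,\beta\}$. By \eqref{eqbar}, Lemma \ref{lemrect} now applies to
\[
V+M+\frac A4(1+\eps B_{J'})
\]
on $(0,1)\times J'$, for each component $J'$ of $J\setminus E$; this is the real part of an analytic function that is $O(y^{-\gamma})$. We conclude that $V\geq-(M+A/2)w$ on $(0,1]\times J$. Hence $A\leq2M$, and letting $\eps\to0$ yields $V\geq-2M$ there. Since $B_J$ is bounded near each point of $iJ$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thmain} (and Theorems \ref{thexact}--\ref{thSt})}\label{secproof}
We treat both transforms at once by writing $F(s)=s^\kappa\mathcal{L}\{S;s\}$, where $\kappa=0$ for the Laplace transform and $\kappa=1$ for the Laplace-Stieltjes transform. Our goal is to verify the hypotheses of the following real-part version of the exact theorem of Debruyne and Vindas \cite[Theorem 3.6]{DV16}.

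\begin{theorem}[{\cite[Corollary 3.2 and Remark 3.3]{CV}}]\label{thDV}
Let $S\in L^1_{loc}[0,\infty)$ be real-valued, and of locally bounded variation if $\kappa=1$. Then \eqref{eqWI} holds if and only if $S$ is log-linearly slowly decreasing, its transform converges for $\re s>1$, and $\re(F(s)-a/(s-1))$ has local pseudofunction boundary behavior on $1+i\R$.
\end{theorem}

We write $\widehat\varphi(x)=\int\varphi(t)e^{-itx}\dd t$. For a real compactly supported distribution $v$, put
\[
\mathcal{C}v(z)=\frac1\pi\Big\langle v(\xi),\frac1{z-i\xi}\Big\rangle=\frac1\pi\int_0^\infty\widehat v(-x)e^{-zx}\dd x,\qquad z\in\Pi .
\]
Its real part is $P_yv(t)$, and $\mathcal{C}v=O(1/y)$ if $\widehat v$ is bounded. Two classical facts will be used.
\begin{itemize}
\item[(F.1)] If $\Psi$ is analytic on $\Pi$ and $\re\Psi(y+i\,\cdot\,)\to v$ in $\mathcal{D}'(J)$ for an open interval $J$, then $\Psi-\mathcal{C}v$ continues analytically across $iJ$, and its real part vanishes on $iJ$. This is the distributional reflection principle \cite{RudinEdge}.
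\item[(F.2)] If $v$ is a measure with density $f$ and singular part $v_s\geq0$, then, as $y\to0^+$, we have $P_yv\to f$ a.e., $P_yv\to+\infty$ $v_s$-a.e., and $\pi yP_yv(t)\to v(\{t\})$ for all $t$. These are the theorems of Fatou and de la Vall\'ee Poussin; see \cite[Chapter III]{Zygmund} and \cite[Chapters 7 and 11]{RudinRC}.
\end{itemize}

If (ii) holds at $t$, these facts show that the boundary function of $U$ equals $\ell$ a.e. near $t$. So (ii) and (P.1) imply (ii$^*$) with $H=0$. Also, \eqref{eqWI} implies $(\sigma-1)U(\sigma)\to a$ and $F(\sigma+it)=O(1/(\sigma-1))$ for each $t$. This gives the value of $a$ in Theorem \ref{thmain}. It also gives the necessity in Theorem \ref{thexact}, where by Theorem \ref{thDV} one can take $H=\re(F(s)-a/(s-1))$ and $g=0$. It therefore remains to prove the sufficiency in Theorem \ref{thexact} and the last sentence of Theorem \ref{thmain}. We prove Theorem \ref{thseq} simultaneously; for it, $H=0$ and lower limits are taken along $y_j=\sigma_j-1$.

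Iterating the Tauberian condition gives $S(x)\geq-Ce^x$ for $x\geq x_0$, with suitable $C,x_0>0$. Replacing $S$ by $(S(x)+Ce^x)1_{[x_0,\infty)}(x)$ adds $C/(s-1)$ and an entire function to $F$. This preserves all hypotheses, after adding a continuous function to $g$. We may thus assume that $\tau(x)=e^{-x}S(x)\geq0$. Set
\[
\Phi(z)=F(1+z)=(1+z)^\kappa\int_0^\infty\tau(x)e^{-zx}\dd x,\qquad z\in\Pi.
\]
Then
\begin{equation}\label{eqdom}
|\Phi(y+it)|\leq(1+|t|)\Phi(y),
\end{equation}
which proves the last sentence of Theorem \ref{thmain}. Moreover,
\begin{equation}\label{eqcube}
\int_0^X\tau(x)\dd x\leq e\,\Phi(1/X)=o(X^3),\qquad X\to\infty.
\end{equation}
Hence $\re\Phi$ has a real even boundary distribution $u$ on all of $\R$, given by
\begin{equation}\label{equ}
\langle u,\varphi\rangle=\int_0^\infty\tau(x)\big(\varphi_c(x)-\kappa\varphi_c'(x)\big)\dd x,\qquad\varphi_c(x)=\int_{-\infty}^\infty\varphi(t)\cos xt\:\dd t .
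\end{equation}

We first show that a lower bound for $u$ extends across the origin. The argument is a local variant of one familiar for conditionally positive definite distributions \cite[Chapter II]{GV}.

\begin{lemma}\label{lemorigin}
Let $u_0\in PF_{loc}(-\lambda,\lambda)$ be real. If $u\geq u_0$ on $(-\lambda,\lambda)\setminus\{0\}$, then $u\geq u_0$ on $(-\lambda,\lambda)$, and $\Phi(y)=O(1/y)$ as $y\to0^+$.
\end{lemma}
\begin{proof}
Write $\rho^\eps(t)=\rho(t/\eps)$. As $\eps\to0^+$, uniformly for $\rho$ in bounded subsets of $\mathcal{D}(\R)$,
\[
\langle u,\rho^\eps\rangle=O\Big(\eps\int_0^\infty\frac{\tau(x)\dd x}{(1+\eps x)^4}\Big)=o(\eps^{-2})\qquad\mbox{and}\qquad\langle u_0,\rho^\eps\rangle=o(1).
\]
The first estimate follows from \eqref{equ}, \eqref{eqcube}, and integration by parts. The second follows from Parseval's formula, since near $0$ the distribution $u_0$ is the Fourier transform of a continuous function vanishing at infinity. Apply these estimates to $\eps^{-2}\varphi(\eps t)\rho(t)$ and $\varphi(\eps t)\rho(t)$, respectively, where $\varphi$ is smooth and $\rho\in\mathcal{D}(\R)$ is fixed. We obtain
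\begin{equation}\label{eqscale}
\langle u,\varphi\rho^\eps\rangle\to0\ \mbox{ if }\varphi(0)=\varphi'(0)=0,\qquad\langle u_0,\varphi\rho^\eps\rangle\to0\ \mbox{ for all }\varphi.
\end{equation}
Take $0\leq\rho\leq1$ with $\rho=1$ near $0$. If $\varphi\in\mathcal{D}(-\lambda,\lambda)$ is non-negative and $\varphi(0)=0$, then $\varphi'(0)=0$, and so
\begin{equation}\label{eqcond}
\langle u-u_0,\varphi\rangle=\lim_{\eps\to0^+}\langle u-u_0,\varphi(1-\rho^\eps)\rangle\geq0.
\end{equation}

Now choose a real even $\chi\in\mathcal{D}(\R)\setminus\{0\}$ with $\widehat\chi\geq0$, so that $\chi''(0)<0$. The even test function $\eta(t)=\chi'(t)/(t\chi''(0))$ satisfies $\widehat\eta\,'(x)=x\widehat\chi(x)/\chi''(0)\leq0$ for $x\geq0$. It follows that $\widehat\eta\geq0$, $\widehat\eta(0)>0$, and $\eta\leq\eta(0)=1$. Let $\varphi\in\mathcal{D}(-\lambda,\lambda)$ be any non-negative function. We apply \eqref{eqcond} to $\varphi(1-\eta^\eps)$, and then \eqref{eqscale} to $\varphi(t)-\varphi(0)-\varphi'(0)t$ and to $\varphi$. Since $u$ is even, it annihilates $t\eta^\eps(t)$. Using also \eqref{equ}, we find
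\begin{align*}
\langle u-u_0,\varphi\rangle\geq\langle u-u_0,\varphi\eta^\eps\rangle&=\varphi(0)\langle u,\eta^\eps\rangle+o(1)\\
&\geq\varphi(0)\,\eps\int_0^\infty\tau(x)\widehat\eta(\eps x)\dd x+o(1).
\end{align*}
The last integral is non-negative, so $u\geq u_0$ on $(-\lambda,\lambda)$. Choosing $\varphi(0)=1$, we also see that $\int_0^X\tau(x)\dd x=O(X)$, and hence $\Phi(y)=O(1/y)$.
\end{proof}

Let $h\in PF_{loc}(\R)$ be the boundary distribution of $H$, and put $\mu=u-h$.

\begin{claim}\label{claim1}
$\mu$ is a Radon measure on $\R$ with non-negative singular part.
\end{claim}
\begin{proof}
Let $\lambda$ be as in (P.3); for Theorem \ref{thseq} it is arbitrary. After changing $g$ on a null set, we may assume that $g$ is real-valued and that $g(t)\leq\ell(t)$ whenever $\ell(t)$ is finite. As in the uniqueness theory of trigonometric series (cf. \cite[Chapter IX]{Zygmund}), we pass to a semicontinuous minorant. The Vitali-Carath\'eodory theorem \cite[Theorem 2.25]{RudinRC} provides an integrable upper semicontinuous $g_1:(-\lambda,\lambda)\to[-\infty,0]$ with $g_1\leq g$. We extend it by $0$. By semicontinuity,
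\begin{equation}\label{equsc}
\limsup_{y\to0^+}P_yg_1(t)\leq g_1(t)\leq g(t),\qquad|t|<\lambda.
\end{equation}
Let $\nu$ be a finite non-negative measure on $(-\lambda,\lambda)$ with an atom at each point of $Z\cap(-\lambda,\lambda)$, and let $\chi\in\mathcal{D}(\R)$ be real with $\chi=1$ on $[-\lambda,\lambda]$. For $\eps>0$ define
\[
\Psi=\Phi-\mathcal{C}(\chi h+g_1-\eps\nu)=\Phi+O(1/y).
\]
By (F.1), for fixed $t\in I=(-\lambda,\lambda)\setminus\{0\}$,
\[
\re\Psi(y+it)=(U-H)(1+y+it)-P_yg_1(t)+\eps P_y\nu(t)+o(1).
\]
We check that this has non-negative lower limit. If (i) holds, use \eqref{equsc} and $g(t)\leq\ell(t)$. If (ii$^*$) holds, the boundary distribution of $\re\Psi$ is a non-negative measure near $t$, and (F.1) applies. If (iii) holds, the expression tends to $+\infty$, because $P_yg_1\leq0$ and $P_y\nu(t)\geq\nu(\{t\})/(\pi y)$.

In view of \eqref{eqdom}, Proposition \ref{propmin} is applicable: under (P.3) we have (M.1) with $\gamma=3$, and for Theorem \ref{thseq} we have (M.2). Thus the negative part of $\re\Psi(y+it)$ tends to $0$ uniformly on compact subsets of $I$, and $\mu-g_1+\eps\nu\geq0$ on $I$. Letting $\eps\to0$ gives $u\geq h+g_1$ on $I$.

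Lemma \ref{lemorigin} now yields $\mu\geq g_1$ on $(-\lambda,\lambda)$, which proves the claim on this interval. It also yields $\Phi(y)=O(1/y)$. By \eqref{eqdom}, condition (P.3) therefore holds for every $\lambda>0$, and we may repeat the argument with $\lambda$ arbitrarily large.
\end{proof}

\begin{claim}\label{claim2}
With $a=\mu(\{0\})/\pi$, we have $u-\pi a\delta\in PF_{loc}(\R)$, where $\delta$ is the unit mass at $0$.
\end{claim}
\begin{proof}
Write $\mu=f+\mu_s$, with $f\in L^1_{loc}(\R)$ and $\mu_s\geq0$ singular, and apply (F.1) and (F.2) to $U-H$. At $\mu_s$-a.e. point $t$ we have $\ell(t)=+\infty$, so the points of type (i) carry no $\mu_s$-mass. The points of type (iii) are countable and are not atoms, so they carry none either. Thus $\mu_s=\pi a\delta+1_\Omega\mu_s$, where $\Omega$ is the open set of those $t\neq0$ that satisfy (ii$^*$).

On $\Omega$, the measure $\mu_s=\mu-f$ is a local pseudofunction. Choose $\chi_n\in\mathcal{D}(\Omega)$ with $0\leq\chi_n\leq1$ and $\chi_n\to1$ on $\Omega$. For $\varphi\in\mathcal{D}(\R)$, the measures $\varphi\chi_n\mu_s$ have Fourier transforms vanishing at infinity, and they converge in total variation to $\varphi1_\Omega\mu_s$. Hence $1_\Omega\mu_s\in PF_{loc}(\R)$, and the claim follows from $u-\pi a\delta=h+f+1_\Omega\mu_s$.
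\end{proof}

Since $\re(1/z)$ has boundary distribution $\pi\delta$, Claim \ref{claim2} and Theorem \ref{thDV} give $S(x)\sim ae^x$. Theorems \ref{thmain} and \ref{thexact}--\ref{thSt} are proved.

\section{Optimality: proof of Theorem \ref{thopt}}\label{secopt}
For (a), take $S(x)=x^2e^x$, so that $F(s)=2(s-1)^{-3}$. The other examples have the form
\[
S(x)=e^x(A+b(x)),
\]
where $b\in C^1[0,\infty)$ has no finite limit, and both $b$ and $b+b'$ are bounded from below. For large $A$, such an $S$ is non-negative and non-decreasing. The constant $A$ contributes $Ay/(y^2+t^2)$ to $U(1+y+it)$, and this tends to $0$ for $t\neq0$.

\subsection*{Part (b)}
Let $k_y(\xi)=y/(y^2+\xi^2)$. At $z=y+it$, the Laplace transforms of $\cos\beta x$ and $x\sin\beta x$ have real parts
\[
\tfrac12\big(k_y(\beta-t)+k_y(\beta+t)\big)\qquad\mbox{and}\qquad-\tfrac12\big(k_y'(\beta-t)+k_y'(\beta+t)\big).
\]
Since $k_y'(0)=0$, the second expression tends to $0$ for every $t$. We use a Riemann sum of such terms to cancel the growth of the first one at $t=\pm\beta$. For $0<\eta\leq\beta$, put $\xi_j=\eta j^{-1/4}$, $\Delta_j=\xi_j-\xi_{j+1}$, and
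\[
b_{\beta,\eta}(x)=1-\cos\beta x+x\sum_{j=1}^\infty\Delta_j\sin\big((\beta+\xi_j)x\big).
\]
We assert that
\begin{equation}\label{eqblock}
\lim_{y\to0^+}\re\mathcal{L}\{b_{\beta,\eta};y+it\}=0\qquad\mbox{for each }t\neq0.
\end{equation}
It is enough to show that $k_y(d)+\sum_j\Delta_jk_y'(d+\xi_j)\to0$ for each $d\in\R$. If $d\neq0$, the non-zero numbers among the $d+\xi_j$ are bounded away from $0$, and we use $|k_y'(\xi)|\leq2y|\xi|^{-3}$ and $\sum_j\Delta_j=\eta$. If $d=0$, the expression equals
\[
k_y(\eta)+\sum_{j=1}^\infty\int_{\xi_{j+1}}^{\xi_j}\big(k_y'(\xi_j)-k_y'(\xi)\big)\dd\xi .
\]
This is $O(y)$, because $|k_y''(\xi)|\leq6y\xi^{-4}$ and $\Delta_j^2\xi_{j+1}^{-4}=O(j^{-3/2})$. So \eqref{eqblock} holds.

Now let $\beta_n=2^{-n}$, $\eta_n=4^{-n}/60$, and
\[
b=\sum_{n=0}^\infty2^nb_{\beta_n,\eta_n}=b_1+b_2,\qquad\mbox{where }\ b_1(x)=\sum_{n=0}^\infty2^n\big(1-\cos(2^{-n}x)\big).
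\]
We have $0\leq b_1(x)=O(x)$ and $|b_1'(x)|\leq\sum_n\min\{1,2^{-n}x\}=O(\log(2+x))$. For $x\geq1$, the term with $1\leq2^{-n}x<2$ shows that $b_1(x)\geq x/5$. Further, $|b_2(x)|\leq x/30$ and $|b_2'(x)|\leq(1+2x)/30$. Hence $b$ and $b+b'$ tend to $+\infty$, and $b(x)=O(x)$. The last bound gives $F(1+y+it)=O(y^{-2})$ uniformly in $t$.

Finally, fix $t\neq0$. The Laplace transforms of $1-\cos\beta x$ and $x\sin\beta x$ are $\beta^2/(z(z^2+\beta^2))$ and $2\beta z/(z^2+\beta^2)^2$. So, once $4\beta_n\leq|t|$, the transform of $2^nb_{\beta_n,\eta_n}$ at $y+it$ is $O(2^{-n})$, uniformly for $0<y\leq1$. We may therefore apply \eqref{eqblock} term by term, and $U(1+y+it)\to0$.

\subsection*{Parts (c) and (d)}
In the remaining examples $b=\re\widehat v$, where $v$ is a real compactly supported distribution with bounded Fourier transform. Then $b'$ is bounded by Bernstein's inequality, $S(x)=O(e^x)$, and
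\begin{equation}\label{eqUv}
U(1+y+it)=\frac{Ay}{y^2+t^2}+\frac\pi2\big(P_yv(t)+P_yv(-t)\big).
\end{equation}

\begin{lemma}\label{lembumps}
Let $\varphi_k\in\mathcal{D}(0,2)$, $k\geq1$, be non-negative with integral $1$. Choose $R_k\geq1$ with $|\widehat\varphi_k(x)|\leq2^{-k-3}$ for $|x|\geq R_k$, and let $x_k-R_k>x_{k-1}+R_{k-1}$, where $x_0=R_0=0$. Then $v(t)=\sum_k\varphi_k(t)\cos x_kt$ converges in $\mathcal{S}'(\R)$, the Fourier transforms of the partial sums converge boundedly, and $\re\widehat v(x)$ has no limit as $x\to\infty$.
\end{lemma}
\begin{proof}
The intervals $\pm x_k+[-R_k,R_k]$ are disjoint. In the series $\frac12\sum_k(\widehat\varphi_k(x-x_k)+\widehat\varphi_k(x+x_k))$, the terms whose open interval does not contain $x$ have total modulus at most $1/8$, and there is at most one other term. So the series converges boundedly and locally uniformly. Moreover, $\re\widehat v(x_k)\geq3/8$ and $|\widehat v(x_k+R_k)|\leq1/8$.
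\end{proof}

For (c), the divergence of $\int_0^1\omega$ allows us to choose the $\varphi_k$ with disjoint supports shrinking to $0$ and with $\varphi_k\leq2\omega/\pi$. Then $v$ is smooth off the origin, so $P_yv\to v$ locally uniformly there. By \eqref{eqUv}, $|U(1+it)|=\frac\pi2|v(|t|)|\leq\omega(|t|)$.

For (d), we may pass to a subset and assume that $K$ is perfect. Start with a closed interval containing $K$ in its interior. Given $2^n$ disjoint closed intervals whose interiors meet $K$, pick two points of $K$ inside each. By Dirichlet's approximation theorem there is $x_n\geq n$ with $\cos x_nt>1/2$ at all these points. Surround the points by $2^{n+1}$ disjoint closed subintervals, of length less than $2^{-n}$, on which this inequality persists. Let $v$ be the probability measure that gives mass $2^{-n}$ to each interval of generation $n$. It is supported in $K$ and has no atoms, so \eqref{eqUv} gives the stated properties of $U$. The function $b$ has mean value $0$, while $b(x_n)\geq1/2$, so it has no limit.

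\subsection*{Part (e)}
We adapt to Poisson integrals the scheme by which Kozma and Olevski\u{\i} \cite{KO} constructed a non-trivial trigonometric series, with coefficients tending to $0$, that converges to $0$ everywhere along a subsequence.

\begin{lemma}\label{lemKO}
Let $\Omega\subset(1,2)$ be open and non-empty, let $f\in\mathcal{D}(\Omega)$ be real, and let $\eps>0$. There are $y\in(0,\eps)$, a non-empty open set $\Omega^*\subset\Omega$, and a real $f^*\in\mathcal{D}(\Omega^*)$ such that $\|\widehat{f^*}-\widehat f\|_\infty<\eps$, and $|P_yf^*|<\eps$ on $\Omega^*\cup(\R\setminus\Omega)$.
\end{lemma}
\begin{proof}
Let $\Gamma=(0,\pi)+2\pi\mathbb{Z}$, and fix $\eta>0$ with $\eta\|f\|_\infty<\eps/2$. There is a real smooth $2\pi$-periodic function $p$, supported in $\Gamma$, with mean value $1$ and $\max_{[0,\pi]}|P_1p|<\eta$. Otherwise the Hahn-Banach theorem would give a measure $\nu$ on $[0,\pi]$ such that $\int P_1p\:\dd\nu$ is the mean value of $p$, for every real smooth periodic $p$ supported in $\Gamma$. The periodic extension $\tilde\nu$ of $\nu$ would then satisfy $P_1\tilde\nu=1/(2\pi)$ on $(0,\pi)$, and hence everywhere by analyticity. Comparing Fourier coefficients, we would get $\tilde\nu=\dd t/(2\pi)$, although $\tilde\nu$ vanishes on $(\pi,2\pi)$.

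By continuity there is $c>0$ such that $|P_rp|<\eta$ on $\Gamma$ for $1\leq r\leq1+2c$. Put $\theta(t)=t+ct^2/2$ and, for large $N$,
\[
y=1/N,\qquad f^*(t)=f(t)p(N\theta(t)),\qquad\Omega^*=\{t\in\Omega: N\theta(t)\in\Gamma\}\neq\emptyset .
\]
Expanding $p$ in its Fourier series and using van der Corput's second derivative estimate, we obtain $\|\widehat{f^*}-\widehat f\|_\infty=O(N^{-1/2})$. Since $f$ and $p$ are bounded and uniformly continuous, we have, uniformly in $t\in\R$ as $N\to\infty$,
\begin{align*}
P_yf^*(t)&=\frac1\pi\int_{-\infty}^\infty f\Big(t+\frac\xi N\Big)p\Big(N\theta(t)+\theta'(t)\xi+\frac{c\xi^2}{2N}\Big)\frac{\dd\xi}{1+\xi^2}\\
&=\frac{f(t)}\pi\int_{-\infty}^\infty p\big(N\theta(t)+\theta'(t)\xi\big)\frac{\dd\xi}{1+\xi^2}+o(1).
\end{align*}
The main term vanishes off $\Omega$. On $\Omega^*$ it equals $f(t)(P_{\theta'(t)}p)(N\theta(t))$, whose modulus is less than $\eps/2$.
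\end{proof}

We will use the bound
\begin{equation}\label{eqPF}
\|P_yf\|_\infty\leq\frac1{2\pi}\int_{-\infty}^\infty e^{-y|x|}|\widehat f(x)|\dd x .
\end{equation}
Start with $\Omega_0=(1,2)$, $f_0=0$, and $y_0=1$. At step $k\geq1$, choose a non-negative $\varphi_k\in\mathcal{D}(\Omega_{k-1})$ with integral $1$. Choose $x_k$ as in Lemma \ref{lembumps}, and so large that $v_k(t)=\varphi_k(t)\cos x_kt$ satisfies $\|P_{y_j}v_k\|_\infty\leq2^{-k}$ for all $j<k$; this is possible by \eqref{eqPF}. Lemma \ref{lemKO}, applied to $\Omega_{k-1}$, $f_{k-1}+v_k$, and $\eps=2^{-k}y_{k-1}$, produces $y_k$, $\Omega_k$, and $f_k$.

The corrections $r_k=f_k-f_{k-1}-v_k$ satisfy $\|\widehat r_k\|_\infty<2^{-k}y_{k-1}$, so $\sum_k\widehat r_k$ converges uniformly to a function vanishing at infinity. By Lemma \ref{lembumps}, the distribution $v=\lim f_k=\sum_kv_k+\sum_kr_k$ has bounded Fourier transform, and $b=\re\widehat v$ has no limit. By \eqref{eqPF}, $\|P_{y_j}r_k\|_\infty\leq2^{-k}$ for $j<k$. Therefore
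\[
|P_{y_j}v(t)|\leq|P_{y_j}f_j(t)|+2\sum_{k>j}2^{-k}\leq3\cdot2^{-j}\qquad\mbox{for }t\notin\Omega_{j-1}\setminus\Omega_j .
\]
The sets $\Omega_{j-1}\setminus\Omega_j$ are pairwise disjoint, so $P_{y_j}v(t)\to0$ for every $t\in\R$. By \eqref{eqUv}, part (e) holds with $\sigma_j=1+y_j$.

\section{Concluding remarks}\label{secrem}

\begin{remark}\label{rmCV}
We verify that the hypotheses of Theorem \ref{thCV} imply (P.1)--(P.3). Every $t\neq0$ is of type (ii). Let $f\in L^1_{loc}(\R\setminus\{0\})$ be the boundary function of $U$. By (F.1) and (F.2), $\ell=f$ a.e., and $F(1+y+it)=O(1/y)$ for each $t\neq0$. Near $0$, the function $f$ is $\geq g$ under (B.1), and it is integrable under (B.2) by Fatou's lemma. So (P.1) holds, and only $U(1+y)$ remains to be estimated.

Under (B.2), the mean value property on discs of radius $y/2$ gives $U(1+y)=O(1/y)$. Under (B.1), it gives $U(1+z)\geq-C/y$ for $z\in\Pi$ near $0$. Then $U(1+z)+2C\,\re(1/z)\geq0$ for small $z$ with $|\arg z|<\pi/4$. As a function of $z^2$, this is non-negative and harmonic on a disc tangent to the imaginary axis at $0$, and Harnack's inequality yields $U(1+y)=O(y^{-2})=o(y^{-3})$.
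\end{remark}

\begin{remark}
Under the hypotheses of Theorem \ref{thmain}, the proof shows that $u=f+\pi a\delta$ with $f\in L^1_{loc}(\R)$. By (F.1), condition (B.2) and the $L^1_{loc}$-boundary behavior, which are assumptions in Theorem \ref{thCV}, are therefore consequences of the pointwise conditions. Theorem \ref{thexact} reaches, in addition, all functions with $S(x)\sim ae^x$ whose boundary distribution is not of this form.
\end{remark}

\begin{remark}
Lemma \ref{lemorigin} also gives an exact theorem in which Koga's lower bound is imposed on the boundary line alone. Let $S\in L^1_{loc}[0,\infty)$ be log-linearly slowly decreasing, with transform convergent for $\re s>1$. Then \eqref{eqWI} holds for some $a$ if and only if $U(\sigma)=o((\sigma-1)^{-3})$, $U$ has local pseudofunction boundary behavior on $1+i(\R\setminus\{0\})$, and, for some $\lambda>0$ and some real $u_0\in PF_{loc}(-\lambda,\lambda)$, its boundary distribution is $\geq u_0$ on $(-\lambda,\lambda)\setminus\{0\}$.

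Necessity follows from Theorem \ref{thDV}. For sufficiency, reduce to $S\geq0$ as before. Lemma \ref{lemorigin} shows that $u-u_0$ is a non-negative measure on $(-\lambda,\lambda)$. After its atom at $0$ is removed, it is a local pseudofunction, by the last paragraph of the proof of Claim \ref{claim2}. Theorem \ref{thDV} then applies. The example $x^2e^x$ shows that the growth condition is again sharp.
\end{remark}

\begin{remark}
Theorem \ref{thseq} covers all sequences with $(\sigma_{n+1}-1)/(\sigma_n-1)\to1$ and all geometric sequences with ratio close to $1$, whereas the sequence in Theorem \ref{thopt}(e) is very sparse. We have not determined the exact threshold. The corresponding question for partial sums of trigonometric series is discussed in \cite{KO}.
\end{remark}

\end{document}
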